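\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\title{Minors in graphs of isoperimetric dimension greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\small\tableofcontents}

\section{Brief summary of results}

An expander of bounded degree on $n$ vertices has a complete minor of order $\Omega(\sqrt n)$, which is as much as its number of edges allows. We show that very little expansion is needed for this conclusion. Any polynomial improvement on the isoperimetric inequality of the planar grid is enough.

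Let $\partial X$ be the set of edges with exactly one end in $X$. A graph of order $n$ is \emph{$(\kappa,D)$-isoperimetric} if
$$|\partial X|\ge \kappa|X|^{1-1/D}\qquad\mbox{whenever } |X|\le n/2 .$$
This is the inequality obeyed by the $D$-dimensional grid. In the three theorems below, $D>2$, $\kappa>0$ and $\Delta$ are arbitrary constants.

\begin{theorem}\label{t1}
Every $(\kappa,D)$-isoperimetric graph of order $n$ and maximum degree at most $\Delta$ contains a complete minor of order at least $c\sqrt n$, where $c=c(\kappa,D,\Delta)>0$.
\end{theorem}
The optimal separator theorem, conjectured by Alon, Seymour and Thomas \cite{AST} and recently proved in \cite{CLS,Lin}, gives order $n^{1/2-1/D}$ here. In dimension three, for example, the bound goes up from $n^{1/6}$ to $n^{1/2}$.

\begin{theorem}\label{t2}
Let $G$ have maximum degree at most $\Delta$, and suppose that $|\partial X|\ge\kappa|X|^{1-1/D}$ for all sets $X$ of at most $s$ vertices. Then $G$ contains a complete minor of order at least $c\sqrt s$, where $c=c(\kappa,D,\Delta)>0$.
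\end{theorem}
Krivelevich and Sudakov \cite{KS} suggested that local expansion should suffice to force large minors. For bounded degree, this theorem obtains the optimal order from a much weaker local hypothesis.

\begin{theorem}\label{t3}
Every $(\kappa,D)$-isoperimetric graph of order $n$ and maximum degree at most $\Delta$ contains as minors all graphs with at most $n^{1-1/D-o(1)}$ vertices and edges.
\end{theorem}
This is a finite-dimensional counterpart of the theorem of Kleinberg and Rubinfeld \cite{KR} on expanders.

Theorems \ref{t1} and \ref{t2} are tight up to the constant, and grids show that the exponent in Theorem \ref{t3} is best possible for integer $D$. All three statements are false for $D=2$.

\section{Background}

Graphs are finite and nonempty. A set of vertices is \emph{connected} if it induces a connected subgraph, and $N(X)$ is the external neighborhood of $X$. Logarithms are natural, and we ignore rounding where it has no effect. Implied constants may depend on $\kappa,D,\Delta$ and on the constants $\epsilon,\eta$ of Section \ref{s-routing}.

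\subsection{Minors}
A graph $\Gamma$ is a \emph{minor} of $G$ if its vertices can be represented by disjoint connected subsets of $V(G)$, called \emph{branch sets}, so that adjacent vertices get sets joined by an edge. The largest order of a complete minor of $G$ is denoted by $h(G)$. Counting edges gives $h(G)\le\sqrt{\Delta n}+1$ for a graph of order $n$ and maximum degree $\Delta$.

\subsection{Isoperimetric inequalities}
From now on $D>2$ and $\Delta$ are fixed, and
$$\alpha=1-1/D>1/2 .$$
We shorten ``$(\kappa,D)$-isoperimetric with maximum degree at most $\Delta$'' to \emph{$\kappa$-isoperimetric}. Let $G$ be such a graph and let $Z\subseteq V(G)$. Every edge leaving a component of $G-Z$ ends in $Z$. Hence
\begin{equation}\label{small}
\sum_C|C|^\alpha\le\Delta|Z|/\kappa ,
\end{equation}
where the sum is over the components of $G-Z$ of order at most $n/2$. In particular, the components of order at most $\min(M,n/2)$ cover at most $\Delta M^{1/D}|Z|/\kappa$ vertices.

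\subsection{Tools}
For a matrix $P$ we write $P(X,Y)=\sum_{x\in X,y\in Y}P(x,y)$. We use the following known facts.

\medskip\noindent\emph{Chernoff bounds.} Let $Y$ be a sum of independent random variables with values in $[0,b]$. Then $\Pr[Y\le u/2]\le e^{-u/(8b)}$ for $0\le u\le\E Y$, and $\Pr[Y\ge2u]\le e^{-u/(3b)}$ for $u\ge\E Y$.

\medskip\noindent\emph{Cheeger's inequality} (see, e.g., \cite{GMT}). Let $P$ be a symmetric stochastic matrix and $g$ a nonnegative vector. If $P(X,X^c)\ge\varphi|X|$ for every subset $X$ of the support of $g$, then $\langle g,(I-P)g\rangle\ge\varphi^2\|g\|_2^2/2$.

\medskip\noindent\emph{A consequence of Mader's theorem} \cite{M}. Given disjoint classes of vertices in a graph, there are either $k$ vertex-disjoint paths, each joining two different classes, or at most $2k-2$ vertices meeting all such paths.

\medskip\noindent\emph{Minors in expanders} \cite[Corollary 8.3]{K}. Suppose that in a graph of order $n$ every set $X$ with $|X|\le n/2$ has $|N(X)|\ge|X|/3$. Then all graphs with at most $cn/\log n$ vertices and edges are among its minors, for an absolute constant $c>0$.

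\medskip
We also need a variant of Karger's bound on the number of small cuts \cite{KaS}.

\begin{lemma}\label{karger}
Consider an edge-weighted multigraph with at most $n$ vertices, an integer $k\ge1$ and a number $\lambda>0$. Suppose that whenever the vertices are partitioned into $k'>k$ parts, the edges between different parts weigh at least $\lambda k'$. Then at most $\max(2,2en/k)^k$ vertex sets have boundary of weight at most $\lambda k$.
\end{lemma}
\begin{proof}
We may assume that there are $n'>k$ vertices. Contract random non-loop edges, chosen in proportion to their weights, until $k$ vertices remain. A given boundary of weight at most $\lambda k$ is untouched with probability at least $\prod_{k'=k+1}^{n'}(1-k/k')=\binom{n'}{k}^{-1}$. In any outcome at most $2^k$ sets have untouched boundaries.
\end{proof}

\section{Extremal problems for minors in expanders}

The first link between expansion and complete minors came from separators. Alon, Seymour and Thomas \cite{AST} found balanced separators of size $O(h^{3/2}\sqrt n)$ in graphs with no $K_h$ minor, and Plotkin, Rao and Smith \cite{PRS} obtained $O(h\sqrt{n\log n})$. The optimal bound $O(h\sqrt n)$ is due to Lin \cite{Lin} and, independently, to Conroy, Le and Spalding-Jamieson \cite{CLS}. It shows that a bounded degree graph with Cheeger constant $\varphi$ has $h(G)=\Omega(\varphi\sqrt n)$.

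Krivelevich and Sudakov \cite{KS} began a systematic study of minors in expanding graphs, and applied it to graphs with forbidden bipartite subgraphs. Fountoulakis, K\"uhn and Osthus \cite{FKO} showed that random regular graphs of fixed degree at least three have $h(G)=\Theta(\sqrt n)$. Krivelevich and Nenadov \cite{KN} extended this to all bounded degree expanders and obtained tight bounds for larger degrees; see also Li, Xu and Zhou \cite{LXZ} and Wang and Yang \cite{WY}. For general minors, the result of Kleinberg and Rubinfeld \cite{KR} was sharpened by Krivelevich and Nenadov (see \cite{K}) and by Chuzhoy and Nimavat \cite{CN}.

These results either assume that $\varphi$ is bounded away from zero or lose a power of $\varphi$. Yet the three-dimensional grid has $\varphi=\Theta(n^{-1/3})$, and its product structure gives a complete minor of order $\Theta(\sqrt n)$ (see Wood \cite{W}). The size of a smallest balanced separator cannot explain this. Take a cubic expander on about $n^{2/3}$ vertices and subdivide each edge $n^{1/3}$ times. Its separators are as large as those of the grid, but its complete minors have order $O(n^{1/3})$. The difference is that the grid also expands at all intermediate scales.

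\section{Our results}

Expansion at intermediate scales turns out to be the only feature of the grid that matters. Theorem \ref{t1} and the edge count determine the order of $h(G)$ for every graph in the class.

\begin{coro}
If $D>2$ and $G$ is a $(\kappa,D)$-isoperimetric graph of order $n$ and bounded degree, then $h(G)=\Theta(\sqrt n)$.
\end{coro}

This covers, for instance, bounded degree sublinear expanders, in which $|\partial X|\ge\kappa|X|/\log^2(2|X|)$ for $1\le|X|\le n/2$. For these the separator theorem loses a factor $\log^2n$. In contrapositive form, Theorem \ref{t2} finds a small set with an almost planar boundary.

\begin{coro}
For all $\Delta$ and $\xi>0$ there is $C$ with the following property. Every graph of maximum degree at most $\Delta$ with no $K_h$ minor has a nonempty set $X$ of at most $Ch^2$ vertices with $|\partial X|<\xi|X|^{1/2+\xi}$.
\end{coro}

For small $\xi$, separators give such a set with $O(h^{1/\xi})$ vertices, and cubic expanders show that $h^2$ cannot be lowered.

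Planar grids show that $D>2$ is necessary. The $D$-dimensional grid has treewidth $O(n^{1-1/D})$, so it has no cubic expander of larger order as a minor. This gives the tightness of Theorem \ref{t3}.

Some restriction on degrees is necessary too, even if $|\partial X|$ is replaced by $|N(X)|$. Put $w=n^{1/(2D-1)}$, subdivide each edge of a cubic expander $w$ times so as to get $n$ vertices, and add $w^{D-1}$ universal vertices. Every nonempty set $X$ of at most half of the vertices then has $|N(X)|=\Omega(w^{D-1}+|X|/w)=\Omega(|X|^{1-1/D})$. On the other hand, $h(G)=O(w^{D-1}+\sqrt{n/w})=o(\sqrt n)$.

The main difficulty in the proofs is that the branch sets must occupy $\Omega(n)$ vertices, while $n^{1-1/D}$ vertices may already disconnect the graph. The usual procedure, which removes one branch set at a time and bounds the worst possible damage, therefore stops too early. Instead we first split $G$ into many disjoint, interpenetrating \emph{layers}, each of which retains the cuts of $G$ up to a controlled factor (Section \ref{s-layers}). In Section \ref{s-routing} the layers are used to merge small branch sets into larger ones, so that very few adjacencies become parallel. Section \ref{s-minors} repeats this at all scales and proves the theorems.

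Splitting a graph and using one part for each round of a cut-matching game is an idea of Rao and Zhou \cite{RZ}, who treated edge-disjoint paths under polylogarithmic edge-connectivity. Our parts have to be vertex-disjoint, in a graph which may be cubic, and our losses must not depend on $n$.

\section{Layers in isoperimetric graphs}\label{s-layers}

In this section $K$ is large. Asymptotic notation refers to $K\to\infty$ and is uniform in the graph. Put
$$m=K^{\lceil45/(2\alpha-1)\rceil},\qquad \ell=K^6m^{1-\alpha},\qquad R=m/K^3,\qquad L=m^9 .$$
The assumption $\alpha>1/2$ enters through the inequality
\begin{equation}\label{key}
\ell^2\le K^{-30}R .
\end{equation}
In the next three lemmas $G=(V,E)$ is a $K^{-1}$-isoperimetric graph of order $n\ge L$. The first is proved by region growing, as in Leighton and Rao \cite{LR}.

\begin{lemma}\label{flow}
Let $2\le u\le m^3$ be an integer. There is a random path from each vertex of $G$ such that each path ends at any given vertex with probability at most $1/u$, and the expected number of paths using any given edge is at most $4K^2u^{1-\alpha}$.
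\end{lemma}
\begin{proof}
Put $\varphi=u^{\alpha-1}/K$. Give the edges positive lengths $y_e$, and let $\rho(v)$ be the least radius of a closed ball about $v$ with at least $u$ vertices. A path from $v$ may go to a uniformly random vertex of this ball. So by the minimax theorem it suffices to show that $\sum_v\rho(v)\le4K\varphi^{-1}\sum_ey_e$.

We delete sets $X_1,X_2,\dots$ until no vertex is left. At step $i$ choose a remaining vertex $v$ with the largest value $\rho_i=\rho(v)$. For $r<\rho_i$, the ball of radius $r$ about $v$ in the remaining graph has fewer than $u$ vertices. Let $b(r)$ be the number of remaining edges that leave it, and let $f(r)=\varphi\rho_i/(4K)+\int_0^rb$. Then $f(\rho_i)\le f(0)+\rho_i\Delta u<e^Kf(0)$, so $b(r)\le Kf(r)/\rho_i$ for some $r<\rho_i$. Let $X_i$ be the corresponding ball and let $b_i=b(r)$. The integral $\int_0^rb$ is at most the total length of the remaining edges that meet $X_i$. Therefore
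$$\sum_i\rho_ib_i\le\frac\varphi4\sum_i\rho_i+K\sum_ey_e .$$
For each $j$ we have $\varphi\sum_{i\le j}|X_i|\le\sum_{i\le j}|\partial X_i|\le2\sum_{i\le j}b_i$. As the $\rho_i$ are nonincreasing, summation by parts gives $\varphi\sum\rho_i|X_i|\le2\sum\rho_ib_i$. It follows that $\sum_v\rho(v)\le\sum\rho_i|X_i|\le4K\varphi^{-1}\sum y_e$.
\end{proof}

\begin{lemma}\label{kernel}
There is a measure $\mu$ on walks in $G$ with at most $\ell$ vertices, invariant under reversal, with the following properties.
\begin{itemize}
\item[(a)] For each vertex, the walks starting there have mass $1$, and the walks containing it have mass at most $\ell$.
\item[(b)] The mass $Q(x,y)$ of the walks from $x$ to $y$ is at most $1/m$.
\item[(c)] $Q(X,X^c)\ge K^{-1}\max\{|\partial X|,\ \min(|X|,|X^c|,m)\}$ for every $X\subseteq V$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $u=2^im\le m^3$ with $i\ge0$, take the paths of Lemma \ref{flow}. Suppose that more than one path ends at $t$ in expectation. Then continue every path ending at $t$ backwards along an independent path ending at $t$, chosen in proportion to its probability. This at most doubles the expected use of each edge. Each resulting walk ends at a given vertex with probability at most $2/u$, and in expectation at most two walks end at any vertex.

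Multiply all probabilities by $m/u$ and regard them as weights. The weighted number of visits to any vertex is at most $q=9\Delta K^2m^{1-\alpha}$. Break each walk into pieces at the times in a uniformly random residue class modulo $q$. After averaging, the ends of pieces at any vertex have total weight at most $5$. If $|X|\le u/4$, a walk from $X$ ends outside $X$ with probability at least $1/2$. So the pieces with exactly one end in $X$ weigh at least $m|X|/(2u)$.

Collect the pieces for all $u$, and add the edges of $G$ as pieces of weight one. For $|X|\le n/2$, the pieces with exactly one end in $X$ now weigh at least $\min(|X|/2,m/16)$. Indeed, for $|X|\le m^3/8$ we use the smallest $u\ge4|X|$, and for larger sets $|\partial X|\ge m$. Take every piece in both directions and divide the weights by $\sqrt K$. The weight starting at a vertex is then $O(\log K/\sqrt K)$, and we complete it to $1$ with the trivial walk. The pieces containing any vertex weigh at most $q$. The resulting transition matrix $P$ is symmetric and positive semidefinite. It satisfies (c), and also $P(X,X^c)\ge|X|/K$ for $|X|\le4m$.

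Let $\mu$ be given by $2K^3$ steps of this chain, so that $Q=P^{2K^3}$. Then (a) holds because $P$ is doubly stochastic, and (c) holds because $I-Q\succeq I-P$.

For (b) we use a standard truncation (compare \cite{GMT}). Let $f$ be a probability vector with $\|f\|_2^2>1/m$, and let $g=(f-\|f\|_2^2/4)_+$. Then $g$ is supported on at most $4m$ vertices and $\|g\|_2^2\ge\|f\|_2^2/2$. By Cheeger's inequality,
$$\|f\|_2^2-\|Pf\|_2^2\ge\langle f,(I-P)f\rangle\ge\langle g,(I-P)g\rangle\ge\|f\|_2^2/(4K^2).$$
Since $e^{-K/4}<1/m$, every row of $P^{K^3}$ has squared norm at most $1/m$. Now (b) follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{defin}
A subgraph $H$ of $G$ is \emph{$(L,z)$-faithful} if for every $Z\subseteq V(H)$ there is $Z'\subseteq V(G)$ with $|Z'|\le L|Z|+z$ such that vertices of $H$ lying in one component of $G-Z'$ always lie in one component of $H-Z$.
\end{defin}

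\begin{lemma}\label{split}
There are vertex-disjoint subgraphs $H_0,\dots,H_K$ of $G$ and a set $W$ of at least $(1-K^{-2})n$ vertices such that the following hold.
\begin{itemize}
\item[(a)] $H_1,\dots,H_K$ are $(L,e^{-K}n)$-faithful, and $H_0$ is $(L,0)$-faithful.
\item[(b)] Every $x\in W$ lies in a connected set $C(x)$ of at most $L$ vertices which avoids all the $H_i$. This set has a distinguished neighbor in each $H_i$, called the \emph{port} of $x$ there. No vertex lies in more than $L$ sets $C(x)$, or is a port of more than $L$ vertices.
\item[(c)] $H_0$ is $L^{-1}$-isoperimetric and has at least $n/L$ vertices.
\end{itemize}
\end{lemma}
\begin{proof}
Put
$$J=K^2R=m/K,\qquad\theta=R^2/K^{10},\qquad\beta=K^3/R,\qquad\delta=e^{-3K}.$$
Call a nonnegative random variable \emph{negligible} if its expectation is at most $ne^{-\Omega(K^2)}$. This is unaffected by factors $K^{O(1)}$. By Markov's inequality, with probability $1-o(1)$ all the negligible quantities below are at most $\delta n$.

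\medskip\noindent\emph{Step 1: spiders.}
Independently for each vertex $t$ and each color $i\in\{0,\dots,K\}$, create with probability $1/R$ a \emph{spider} of color $i$ with \emph{head} $t$. It consists of $J$ independent $\mu$-random walks from $t$, its \emph{legs}. The last vertex of a leg is its \emph{foot}. In expectation, at most $K^2\ell$ legs of a given color contain a given vertex.

For spiders $\sigma,\sigma'$ of different colors, let $I(\sigma,\sigma')$ count the intersecting pairs formed by a leg of $\sigma$ and a leg of $\sigma'$. The two spiders are \emph{close} if $I(\sigma,\sigma')\ge\theta$. A spider close to no spider of another color is \emph{isolated}. A spider $\sigma$ is \emph{crowded} if, for some other color, the sum of $I(\sigma,\sigma')$ over the spiders $\sigma'$ of that color not close to $\sigma$ exceeds $2K^2\theta$. Given $\sigma$, this sum has independent terms in $[0,\theta]$ and mean at most $JK^2\ell^2\le\theta$. So the number of crowded spiders is negligible.

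We claim that, with probability $1-e^{-\Omega(K^2)}$, a given vertex $x$ is a foot of an isolated spider of a given color $i$. Expose the other colors first. Let $z(\omega)$ count their legs meeting a walk $\omega$, let $z_t$ be the mean of $z(\omega)$ over walks from $t$, and let $\bar z=\sum_tQ(x,t)z_t$. Both $z_x$ and $\bar z$ have expectation at most $K^3\ell^2$. One spider contributes at most $J$ to $z_x$, and at most $J\ell^2/m\le\ell^2$ to $\bar z$. Hence, with the required probability, $z_x\le2K^2J$ and $\bar z\le2K^3\ell^2$.

A spider of color $i$ is isolated if one of its legs has $z<\theta/2$ and the others have total $z$ less than $\theta/2$. Require also that this leg be the only one with foot $x$. By Markov's inequality, $t$ is the head of an isolated spider of color $i$ with a foot at $x$ with probability at least
$$\frac JR\,\mu\{\omega\mbox{ from $t$ to $x$}: z(\omega)<\theta/2\}\Big(1-\frac Jm-\frac{2Jz_t}\theta\Big).$$
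By reversibility and (\ref{key}), these probabilities sum to at least $K^2(1-2z_x/\theta-J/m-2J\bar z/\theta)\ge K^2/2$. The events are independent for different $t$, and the claim follows.

For each color $i$, let every vertex $x$ choose uniformly one of the legs of isolated spiders of color $i$ with foot $x$, if there is one. Denote this leg by $P_i(x)$ and its head by $\pi_i(x)$. Let $V_i$ be the set of those $x$ whose head is chosen, in color $i$, by at least $R/12$ vertices.

We check that $|V\setminus V_i|$ is negligible. The number $N_x$ of legs of color $i$ with foot $x$ satisfies $\E e^{N_x}\le\exp(\sum_t2JQ(t,x)/R)=e^{2K^2}$. So only a negligible number of legs have a foot with $N_x>3K^2$. An isolated spider with no such leg is chosen by at least $R/3$ vertices in expectation, and by fewer than $R/12$ with probability $e^{-\Omega(R)}$. Together with the claim, this gives the assertion.

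\medskip\noindent\emph{Step 2: links.}
A \emph{link} of color $i$ consists of a walk $\omega$ with ends $x,y\in V_i$, together with the legs $P_i(x)$ and $P_i(y)$. Its \emph{weight} is $\beta\mu(\omega)$, and its heads are $\pi_i(x),\pi_i(y)$. We consider only links of positive weight. The links using any one leg weigh at most $2\beta$ in total. A link is \emph{crowded} if one of its spiders is.

A spider $\sigma$ of color other than $i$ is \emph{harmless for $i$} if it is close to no spider of color $i$ and $\sum I(\sigma,\sigma')\le2K^2\theta$, the sum being over all spiders $\sigma'$ of color $i$. For a set $F$ of at most $3\ell$ vertices, put
$$c_i(F)=3K\beta\ell^2+2\beta\cdot\#\{\mbox{legs meeting $F$ of spiders harmless for $i$}\}.$$
An isolated uncrowded spider is harmless for all other colors. Thus the uncrowded links of colors other than $i$ that meet $F$ weigh at most $c_i(F)$.

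A link $f$ of color $i$ is \emph{eligible} if it is uncrowded and $c_i(f)\le1/8$. \emph{Mark} every link independently with probability equal to its weight. A link \emph{survives} if it is marked and eligible, and meets no marked eligible link of another color. Surviving links of different colors are disjoint.

Fix $i$. Let $\cF_i$ record the spiders of color $i$, all spiders close to them, and the choices $P_i(x)$. This determines the links of color $i$. Given $\cF_i$, the unrevealed pairs (head, color) are still independent, and each is conditioned on an event of probability at least $1/2$. Hence, for every $F$ determined by $\cF_i$,
\begin{equation}\label{mean}
\E[c_i(F)\mid\cF_i]\le3K\beta\ell^2+12K^3\beta\ell^2\le K^{-20}.
\end{equation}

\noindent\emph{Claim.} Given $\cF_i$, let $\cL$ be a set of links of color $i$ with total weight $w$. With probability at least $1-3e^{-w/16}$, at least $w/4$ links of $\cL$ either survive or are marked and crowded.

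\smallskip
To see this, consider first the sum over $f\in\cL$ of $c_i(f)$ times the weight of $f$. Its mean is at most $K^{-20}w$. Apart from a constant, it is a sum of independent contributions of spiders harmless for $i$, each at most
$$2\beta\,(J\beta\ell^2+2\beta\cdot2K^2\theta)\le9/K^2 .$$
So with probability at least $1-e^{-w}$ the sum is at most $w/32$. In that case the links of $\cL$ with $c_i>1/8$ weigh at most $w/4$.

Next fix all spiders and chosen legs, and mark the links of the other colors. Each eligible one meets eligible links of $\cL$ of weight at most $1/8$. The expected sum of these weights over the marked ones is at most $w/8$, because $c_i\le1/8$ on the eligible links of $\cL$. With probability at least $1-e^{-w/3}$ this sum is at most $w/4$. Then the links of $\cL$ which are crowded, or would survive if marked, weigh at least $w/2$. With probability at least $1-e^{-w/16}$, at least $w/4$ of them are marked. This proves the claim.

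\medskip\noindent\emph{Step 3: all cuts at once.}
Assume that $|V\setminus V_i|\le\delta n$, and regard the links of color $i$ as a weighted multigraph on $\pi_i(V_i)$. Put $\lambda=K^2/13$. Consider a partition of its vertices into $k'\ge2$ parts, where $k'>\delta n$. Each part has at least $R/12$ preimages. By Lemma \ref{kernel}(c), the links between different parts weigh at least $\beta(k'R/(12K)-\delta n)\ge\lambda k'$.

Let a set of heads have boundary weight $w>\lambda\delta n$, and put $k=\lceil w/\lambda\rceil>\delta n$. Then $k\ge2$, since for $\delta n<1$ the bound just proved applies with $k'=2$. Thus $w\ge\lambda k/2$. By Lemma \ref{karger} there are at most $e^{4Kk}$ such sets for each $k$. As $\sum_{k\ge2}3e^{4Kk-\lambda k/32}=e^{-\Omega(K^2)}$, the conclusion of the claim holds for all these boundaries, in all colors, with probability $1-o(1)$. The number of marked crowded links is negligible. Moreover, a set of heads with preimage $Y\subseteq V_i$ has boundary weight at least $\beta(|\partial Y|/K-\delta n)$, again by Lemma \ref{kernel}(c).

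Call a vertex \emph{overloaded} if it lies on more than $m^2$ legs or on more than $m^2$ marked links. The number of legs through a vertex has mean at most $2K^3\ell$, and a spider contributes at most $J$ to it. If this number is $N$, the marked links through the vertex have conditional mean at most $1+2\beta N$. By the Chernoff bounds, the number of legs and marked links containing an overloaded vertex is negligible. From now on we keep only the surviving links with no overloaded vertex.

Let $B_i$ consist of $V\setminus V_i$ and all $x$ for which $P_i(x)$ contains an overloaded vertex. Its size is negligible. For $x\in B_i$ redefine $\pi_i(x)=x$ and let $P_i(x)$ be the trivial walk. This affects no link that was kept. Since $4K/\beta\le R$, the estimates above give, for all $X\subseteq V$,
$$|\partial\pi_i^{-1}(X)|\le R\cdot\#\{\mbox{links of color $i$ with exactly one head in $X$}\}+e^{-2K}n .$$
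By (\ref{mean}) and Markov's inequality, we may also assume that at most $K^{-10}n$ vertices $x$ have, for some $i$ with $x\notin B_i$, a leg $P_i(x)$ meeting a kept link of another color. Fix an outcome with all these properties.

For a partition $\cP$ of $V$, let $a_i(\cP)$ count the edges $xy$ for which $\pi_i(x)$ and $\pi_i(y)$ lie in different parts. Let $b_i(\cP)$ count the links of color $i$ with heads in different parts. Taking $X$ to be a random union of parts, we get
\begin{equation}\label{part}
a_i(\cP)\le Rb_i(\cP)+2e^{-2K}n .
\end{equation}

\noindent\emph{Step 4: removing the error in color $0$.}
Let $\cP_0$ maximize $a_0-2Rb_0$. The maximum is nonnegative, so (\ref{part}) gives $a_0(\cP_0)\le4e^{-2K}n$. For any $\cP$, compare $\cP_0$ with the common refinement of $\cP$ and $\cP_0$. This shows that at most $2Rb_0(\cP)$ edges are counted by $a_0(\cP)$ but not by $a_0(\cP_0)$.

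For each edge $xy$ counted by $a_0(\cP_0)$, add a new link of color $0$ formed by $xy$, $P_0(x)$ and $P_0(y)$. Delete all links of other colors that meet a new link. Every vertex now lies on at most $m^3$ links, and for every $\cP$,
\begin{equation}\label{exact}
a_0(\cP)\le2Rb_0(\cP),\qquad a_i(\cP)\le2Rb_i(\cP)+K^{O(1)}e^{-2K}n\quad(i\ge1).
\end{equation}
Let $H_i$ be the union of the links of color $i$. These subgraphs are vertex-disjoint.

\medskip\noindent\emph{Step 5: verification.}
For (a), take $Z\subseteq V(H_i)$. Let $\cP$ consist of the components of $H_i-Z$, with all other vertices as singletons. Then $b_i(\cP)\le m^3|Z|$. Let $Z_1$ consist of $Z$ and the ends of the edges counted by $a_i(\cP)$. Let $Z'$ be the union of $Z_1$ and all links of color $i$ meeting $Z_1$. By (\ref{exact}), $Z'$ has the required size.

Suppose that $v,v'\in V(H_i)$ lie in one component of $G-Z'$. They lie on links which avoid $Z_1$; let $P_i(x)$ and $P_i(x')$ be legs of these two links. Then $x$ and $x'$ are joined by a path in $G-Z_1$. Along this path the image under $\pi_i$ stays in one part of $\cP$. The two links join $v$ to $\pi_i(x)$ and $v'$ to $\pi_i(x')$ in $H_i-Z$. So $v$ and $v'$ lie in one component of $H_i-Z$.

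For (b), apply (\ref{exact}) to the partition formed by $V(H_i)$ and singletons. Each nonempty fiber of $\pi_i$ has at most $J+1$ vertices, and so has nonempty boundary. Hence $\pi_i(x)\in V(H_i)$ for all but $K^{O(1)}e^{-2K}n$ vertices $x$. The same bound holds for the number of $x\notin B_i$ such that $P_i(x)$ meets a new link. Let $W$ be the set of $x\notin\bigcup B_i$ such that, for every $i$, the leg $P_i(x)$ meets $H_i$ and no other $H_j$. Then $|W|\ge(1-K^{-2})n$, and $W$ avoids all the $H_i$. Follow each $P_i(x)$ from $x$. Its first vertex in $H_i$ is the port, and $C(x)$ consists of the vertices preceding the ports. These legs contain no overloaded vertex, so both multiplicities in (b) are at most $m^2$.

Counting ports gives $|V(H_0)|\ge n/L$. Finally, let $X$ contain at most half of the vertices of $H_0$ and have $b$ boundary edges in $H_0$. Apply (a) to the set of their ends in $X$. We get a set $Z'$ of at most $m^8b$ vertices, by the count above, such that no component of $G-Z'$ meets both $X$ and $V(H_0)\setminus X$. One of these two sets misses every component of order greater than $n/2$. So (\ref{small}) gives $|X|\le m^8b+(K\Delta m^8b)^{1/\alpha}\le(Lb)^{1/\alpha}$, which proves (c).
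\end{proof}

Since $H_0$ is again isoperimetric, we can split it in turn.

\begin{prop}\label{layers}
There are constants $A=A(D)$ and $K_0=K_0(\kappa,D,\Delta)$ for which the following holds, with $K_{j+1}=K_j^A$. Let $G$ be $\kappa$-isoperimetric of order $n$. Then $G$ contains a family of vertex-disjoint subgraphs, called \emph{layers}, with $K_j$ layers of \emph{level} $j$ for each $j\ge0$ with $K_{j+1}\le n$. There is also a set $W$ of at least $n/2$ vertices with the following properties.
\begin{itemize}
\item[(a)] Every $x\in W$ lies in connected sets $C_0(x)\subseteq C_1(x)\subseteq\cdots$ which avoid all layers. The set $C_j(x)$ has a distinguished neighbor, the port of $x$, in each layer of level $j$.
\item[(b)] We have $|C_j(x)|\le K_{j+1}$. No vertex lies in more than $K_{j+1}$ sets $C_j(x)$, and no vertex of a layer of level $j$ is the port of more than $K_{j+1}$ vertices.
\item[(c)] For every layer $H$ of level $j$ and every $Z\subseteq V(H)$, there is a set $Z'$ of at most $K_{j+1}(|Z|+e^{-K_j}n)$ vertices such that vertices of $W$ in one component of $G-Z'$ have their ports in one component of $H-Z$.
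\end{itemize}
\end{prop}
\begin{proof}
Choose $A$ so that $L=K^{A/8}$, and let $K_0\ge1/\kappa$ be large. Put $L_j=K_j^{A/8}$ and $\Lambda_j=L_0\cdots L_j\le K_{j+1}^{1/4}$, with $\Lambda_{-1}=1$. Starting from $G_0=G$, apply Lemma \ref{split} to $G_j$ with $K=K_j$. Take $H_1,\dots,H_K$ as the layers of level $j$, and put $G_{j+1}=H_0$. This is possible while $K_{j+1}\le n$, as $G_j$ has at least $n/\Lambda_{j-1}\ge L_j$ vertices.

Let $W_j$ be the set given by this application. For $x\in V(G)$ put $x_0=x$, and as long as $x_j\in W_j$ let $x_{j+1}$ be its port in $G_{j+1}$. The map $x\mapsto x_j$ is at most $\Lambda_{j-1}$-to-one. So at most $n/K_j$ vertices fail at level $j$, and the set $W$ of vertices that never fail has size at least $n/2$. Put $C_j(x)=\bigcup_{i\le j}C(x_i)$, and give $x$ the ports of $x_j$ at level $j$. Then (a) and (b) hold, even with $2\Lambda_j$ in place of $K_{j+1}$.

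For (c), use faithfulness successively in $G_j,\dots,G_0$. This gives a set $Z^*$ of at most $\Lambda_j(|Z|+e^{-K_j}n)$ vertices such that vertices of $H$ in one component of $G-Z^*$ lie in one component of $H-Z$. To get $Z'$, add the at most $3\Lambda_j|Z^*|$ vertices $x$ for which $C_j(x)$ or the port of $x$ in $H$ meets $Z^*$.
\end{proof}

\section{Routing in layers}\label{s-routing}

Fix a $\kappa$-isoperimetric graph $G$ of order $n\to\infty$, with the structure of Proposition \ref{layers}. Choose constants $0<\epsilon\le1/100$ and $0<\eta\le\epsilon/10$ with
$$D(1-3\eta)\ge2+5\epsilon .$$
Put $\zeta=\eta/A^2$, and let $k_0$ be a sufficiently large constant. A \emph{scale} is a number $k$ with $k_0\le k\le\sqrt n$. For a scale $k$, let $j=j(k)$ be the largest index with $K_{j+1}\le k^\eta$. Then $K_j>k^\zeta$. We also put
$$\gamma=k^{-\zeta/100},\qquad r=\gamma^{-13},\qquad p=\gamma^{30},\qquad q=\lceil n/k^{D(1-3\eta)}\rceil .$$

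\begin{lemma}\label{typical}
Let $H$ be a layer of level $j(k)$ and let $n/k\le N\le nk^{\eta-1}$. Form $T$ by taking each vertex of $W$ independently with probability $N/|W|$. With probability $1-e^{-n^{\Omega(1)}}$ we have $|T|=(1+o(1))N$, and for every $Z\subseteq V(H)$ with $|Z|\le\gamma^3N$, at most $q$ components of $H-Z$ suffice to contain the ports of all but $\gamma^2N$ vertices of $T$.
\end{lemma}
\begin{proof}
Fix $Z$. The set $Z'$ of Proposition \ref{layers}(c) has at most $nk^{2\eta-1}$ vertices. Let $M=k^{D(1-3\eta)}$. By (\ref{small}), $Z'$ and the components of $G-Z'$ of order at most $\min(M,n/2)$ cover $O(nk^{-\eta})\le\gamma^2n/4$ vertices. There are at most $q$ other components. So the assertion fails for $Z$ with probability at most $e^{-\gamma^2N/6}$. There are only $e^{O(\gamma^3N\log k)}$ choices of $Z$, and $\gamma^2N\ge n^{1/3}$.
\end{proof}

We call such a set $T$ \emph{typical} for $H$. A \emph{$b$-connector} is a connected subgraph of a layer, together with $b$ vertices of $T$ whose ports it contains.

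\begin{lemma}\label{connectors}
If $T$ is typical for $H$ and $k^\eta\le b\le N/(4q)$, then $H$ contains at least $N/(2(\Delta+1)b)$ disjoint $b$-connectors.
\end{lemma}
\begin{proof}
Give each vertex of $H$ as weight the number of vertices of $T$ whose port it is. This is at most $b$. Take rooted spanning trees of the at most $q$ components given by $Z=\emptyset$. Repeatedly cut off a lowest subtree of weight at least $b$. Such a subtree has weight at most $(\Delta+1)b$, and at the end less than $qb$ weight remains in these trees.
\end{proof}

Let $r$ layers of level $j(k)$ be given. A \emph{network} on $T$ is a sequence of matchings $F_1,\dots,F_r$ on $T$ such that the ports of the pairs in $F_i$ are joined by vertex-disjoint paths in the $i$-th layer. It defines a random walk on $T$: at step $i$, if the current vertex is matched in $F_i$, move to its partner with probability $1/2$. Let $w(\omega)$ be the probability of a walk $\omega$ given its start, and let $P(s,t)$ be the probability that the walk from $s$ ends at $t$. Every step is doubly stochastic. Hence the sum of $w(\omega)$ over all walks containing a given vertex is at most $r+1$.

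The next lemma is a local form of the cut-matching game of Khandekar, Rao and Vazirani \cite{KRV}. It uses a truncated version of the entropy potential of \cite{KKOV}.

\begin{lemma}\label{mix}
Let $T$ be typical for each of the $r$ layers, with $N=n/(kp)$.
\begin{itemize}
\item[(a)] If $k^{2+5\epsilon}\le n$, there is a network in which the entries of $P$ exceeding $2k^{-1-5\epsilon}$ sum to $O(\gamma|T|)$.
\item[(b)] If $q=1$, there is a network with $\sum_{s,t}\big|P(s,t)-1/|T|\big|=O(\gamma|T|)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $u=k^{1+5\epsilon}$ in case (a), and $u=|T|/\gamma$ in case (b). In both cases $\log(u/\gamma)=O(\log k)\le1/\gamma$. We choose the matchings one at a time. For the current matrix $P$, let $v_t$ be the vector with entries $(P(s,t)-1/u)_+$, $s\in T$. Measure distances in $T$ by $\|v_t-v_{t'}\|_1$, and call $t$ \emph{heavy} if $\|v_t\|_1\ge2\gamma$.

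A ball of radius $\gamma$ about a heavy vertex $t$ has at most $u/\gamma$ elements. Indeed, $v_t$ is supported on at most $u$ coordinates, the column of each element of the ball has mass at least $\gamma$ on them, and each row of $P$ sums to $1$.

We show that, within $r$ rounds, the following will hold:
\begin{quote}
$(*)$ all but $2\gamma|T|$ heavy vertices are covered by at most $q$ balls of radius $\gamma$ with heavy centers.
\end{quote}
Put $\tau=\gamma^4$. While a heavy vertex remains, choose one, and choose $\rho\in\{0,\tau,2\tau,\dots\}$ with $\rho+\tau\le\gamma$ such that its $(\rho+\tau)$-ball has at most $1+\gamma$ times as many remaining vertices as its $\rho$-ball. This is possible because $(1+\gamma)^{\lfloor\gamma/\tau\rfloor}>u/\gamma$. Remove the remaining vertices of the smaller ball as a class, and discard those of the larger ball. At the end, the vertices left over form one more class, with no heavy vertex. At most $\gamma|T|$ vertices are discarded, and different classes are more than $\tau$ apart.

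In the next layer, attach each vertex of $T$ to its port as a new leaf, and apply Mader's theorem to the classes. Suppose that a set $Z$ of at most $\gamma^3N$ vertices meets all paths between different classes. We may replace leaves in $Z$ by their ports. Each component of the layer minus $Z$ contains ports from at most one class, so typicality gives $(*)$. Otherwise there are at least $\gamma^3N/2$ disjoint paths between different classes, and we take their ends as the next matching.

Adding this matching replaces each matched pair of columns of $P$ by their average. Consider $\Psi=\sum_{s,t}\psi(P(s,t))$, where $\psi(x)=(x+1/u)\log(1+ux)\ge0$. Since $\psi''(x)=1/(x+1/u)$, averaging the columns $a=P(\cdot,t)$ and $a'=P(\cdot,t')$ lowers $\Psi$ by at least
$$\sum_s\frac{(a_s-a'_s)^2}{4(\max(a_s,a'_s)+1/u)}\ge\frac{\|v_t-v_{t'}\|_1^2}{16}.$$
Here we applied the Cauchy--Schwarz inequality to the coordinates with $\max(a_s,a'_s)>1/u$. Thus each round lowers $\Psi$ by $\Omega(\gamma^{11}|T|)$. Initially $\Psi=O(|T|/\gamma)$, so $(*)$ is reached within $r$ rounds. Let all later matchings be empty.

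In case (a) we have $qu\le2n/k\le\gamma^2|T|$. So there are at most $3\gamma|T|$ heavy vertices, and $\sum_t\|v_t\|_1\le5\gamma|T|$. This proves (a). In case (b), $v_t$ is within $\gamma$ of column $t$ in $\ell_1$, and every vertex is heavy. So all but $2\gamma|T|$ columns are within $3\gamma$ of one fixed column. The average of all columns is uniform, which proves (b).
\end{proof}

\noindent\textbf{Tasks.} A \emph{task from scale $k$ to $k'$}, where $k\le k'\le k^{1+3\epsilon}$, involves three disjoint random subsets of $W$. These are a set $S$ of \emph{sources}, of expected size $n/k$; a set $S'$ of \emph{targets}, of expected size $n/k'$; and a set of \emph{relays}, which brings the expected size of the union $T$ to $N=n/(kp)$. Put $g=k'/k$ and $p'=p/g$.

We shall run many tasks. The targets of one task may be the sources of another, and several tasks may share their targets. Otherwise all the sets are disjoint. They are generated together, each vertex of $W$ joining at most one of them, independently of the other vertices. Thus, given $T$, its vertices are independently sources with probability $p$ and targets with probability $p'$.

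The scales of our tasks will grow at least geometrically, with $O(\log k)$ tasks at scale $k$. So level $j$ serves $O(\log^2K_j)$ tasks, and each can be given $r+1\le\sqrt{K_j}$ layers of its own. One of these is kept for connectors on $S$. On the others we build a network by Lemma \ref{mix}, \emph{depending only on $T$}. With probability $1-e^{-n^{\Omega(1)}}$, every $S$ and $T$ is typical for its layers, and all our sets have size $1+o(1)$ times their expectation. The complementary event is too unlikely to affect any estimate below, and we disregard it.

A vertex $x$ that takes part in a task is a \emph{hub}. Its scale $k$ is the largest scale of such a task, and its \emph{body} is $C_{j(k)}(x)$. A hub is \emph{lost} if its body meets the body of another hub of the same or larger scale. The bodies of the other hubs are pairwise disjoint. A vertex is a hub of scale $k$ with probability at most $k^{\eta-1}$. So by Proposition \ref{layers}(b), a hub of scale $k$ is lost with probability at most
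\begin{equation}\label{lost}
\sum_{\tilde k\ge k}k^\eta\,\tilde k^\eta\,\tilde k^{\eta-1}\le k^{-1/2},
\end{equation}
where the sum is over the scales in use.

A task is carried out by a \emph{rule}. Each source independently picks at most one walk of the network from itself to a target. The probabilities may depend on $T$ and $S'$, but not on which other vertices are sources, and a walk $\omega$ must be picked with probability at most $4w(\omega)/p'$. A picked walk \emph{collides} if it meets a picked walk with a different target, or contains a source or target other than its ends.

The \emph{cluster} of a target consists of the target and the non-colliding picked walks ending there. Clusters are disjoint. A cluster with no lost hub yields a connected set in $G$, made of the bodies of its hubs and the paths in the layers that correspond to its edges. Connected sets obtained in this way, from any of the tasks, intersect only in the bodies of common hubs. A source is \emph{attached} to a target if it lies in its cluster, this cluster has no lost hub, and at most $16g$ sources picked this target.

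\begin{lemma}\label{collide}
Under any rule, the expected number of colliding walks is $O(\gamma n/k)$. If $g\ge1/\gamma$, the same bound holds for the expected number of sources that pick a walk but are not attached.
\end{lemma}
\begin{proof}
Given $T$, a walk $\omega$ is picked with probability at most $pp'\cdot4w(\omega)/p'=4pw(\omega)$. Two walks with different starts and different ends are both picked with probability at most $16p^2w(\omega)w(\omega')$, since their four ends must be distinct. Summing over a common vertex, we expect $O(p^2r^2|T|)$ such intersecting pairs. Any third vertex of a walk is a source or target with probability at most $2p$, independently of its ends. This accounts for $O(p^2r|T|)$ more collisions. As $pr^2\le\gamma$, the first assertion follows.

Given $T$ and $S'$, the number of sources picking a target $y$ is a sum of independent indicators, with mean at most $2p\sum_s4P(s,y)/p'=8g$. By the Chernoff bound, the expected number of sources at targets picked more than $16g$ times is $O(|S'|)=O(\gamma n/k)$. By (\ref{lost}), lost hubs cost at most $16gk^{-1/2}N\le\gamma n/k$ further sources in expectation.
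\end{proof}

We use two rules. Write $\phi(s)$ for the target picked by $s$. An edge of a graph $\Gamma$ on $S$ is \emph{spoilt} if $\phi$ maps it to a loop, or to the same pair as another edge.

\begin{lemma}\label{local}
Let $k^{2+5\epsilon}\le n$ and $k'=k^{1+\epsilon}$. There is a rule under which the expected number of sources picking no walk is $O(\gamma n/k)$. Moreover, let $\Gamma$ be any graph on $S$ with maximum degree at most $k^{1+\epsilon}$, fixed before the walks are picked. Then each edge of $\Gamma$ is spoilt with probability $O(\gamma)$.
\end{lemma}
\begin{proof}
Take the network of Lemma \ref{mix}(a), put $u=k^{1+5\epsilon}$, and call a pair $(s,t)$ \emph{light} if $P(s,t)\le2/u$. Let $a_s$ be the sum of $P(s,t)$ over the light pairs starting at $s$. Let $Y_s$ be $1/p'$ times the same sum restricted to $t\in S'$. If $Y_s\le1+\gamma$, the source $s$ picks each walk $\omega$ to a target $t$ with $(s,t)$ light with probability $w(\omega)/((1+\gamma)p')$. Otherwise it picks nothing.

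Given $T$ and $s\in S$, the variable $Y_s$ has mean between $a_s-2/u$ and $1$, and variance at most $2/(up')\le\gamma^3$. By Chebyshev's inequality, $s$ picks a walk with probability at least $a_s-O(\gamma)$. Since $\sum_s(1-a_s)=O(\gamma|T|)$, the first assertion follows.

Now fix $S$, $S'$ and $\Gamma$. If an edge is spoilt, its ends can be named $s,t$ so that one of two things happens. Either $\phi(t)=\phi(s)$, or there is an edge $s't'$ not containing $t$ with $\phi(s')=\phi(s)$ and $\phi(t')=\phi(t)$. Expose the choices of all sources except $t$. The expected number of $s'$ with $\phi(s')=\phi(s)$ is at most $1+1/p'$, because the columns of $P$ sum to $1$. So we expect $O(k^{1+\epsilon}/p')$ dangerous targets, and $t$ picks each with probability at most $2/(up')$. As $p'\ge k^{-1.1\epsilon}$, the product is $O(k^{-\epsilon})=O(\gamma)$.
\end{proof}

\begin{lemma}\label{global}
Let $q=1$, and let $\phi:S\to S'$ be a uniformly random map. There is a rule under which each source $s$ picks a walk to $\phi(s)$ or nothing, and the expected number of sources picking nothing is $O(\gamma n/k)$.
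\end{lemma}
\begin{proof}
Take the network of Lemma \ref{mix}(b). If $|S'|\ge p'|T|/2$ and $P(s,\phi(s))\ge1/(2|T|)$, let $s$ pick a random walk conditioned to end at $\phi(s)$. A walk $\omega$ is then picked with probability at most $2|T|w(\omega)/|S'|\le4w(\omega)/p'$. Only $O(\gamma|T|^2)$ pairs have $P(s,t)<1/(2|T|)$. Given $T$, each of them occurs as a source and its image with probability $O(p/|T|)$.
\end{proof}

\section{Minors in isoperimetric graphs}\label{s-minors}

We build many separate structures, each of which joins a constant proportion of the pairs of branch sets that are still non-adjacent. As fewer pairs remain, sparser structures suffice. Completing a minor in rounds of decreasing size is an idea used for random graphs in \cite{FKO}.

\begin{proof}[Proof of Theorem \ref{t1}]
By decreasing $c$ we may assume that $n$ is large. Let $k_{i+1}=k_i^{1+\epsilon}$, and let $I$ be the first index with $k_I^{2+5\epsilon}>n$. Then $k_I\le n^{1/2-\epsilon/2}$. Put $k_*=\sqrt n/10$. At the scales $k_I$ and $k_*$ we have $q=1$.

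For each $i$ with $k_i\le n^{1/3}$ we start $C\log k_i$ \emph{chains} at scale $k_i$, where $C=C(\Delta)$ is a large constant. A chain is a sequence of tasks
$$k_i\to k_{i+1}\to\dots\to k_I\to k_*\to k_* ,$$
in which the targets of each task are the sources of the next. The last two tasks use Lemma \ref{global}, and the others use Lemma \ref{local}. All chains have the same final set of targets $Y$, whose elements we call \emph{labels}. There are $O(\log k)$ tasks at each scale $k$, as was assumed above.

\medskip\noindent\emph{A single chain.} Consider a chain starting at scale $k_i$. Apply Lemma \ref{connectors} to its first set of sources, with $N=n/k_i$ and $b=k_i$. Let $\Gamma$ join two sources if they belong to the same connector. It has maximum degree less than $k_i$, and between $c_1n$ and $n$ edges, where $c_1=1/(10\Delta)$.

Run all tasks of the chain except the last. After each one, replace $\Gamma$ by the simple graph on the targets formed by the non-loop images of the edges with both ends attached. A task multiplies the maximum degree by at most $16g$. So at scale $k_{i'}$ the maximum degree is at most $16^{i'}k_{i'}=k_{i'}(\log k_{i'})^{O(1)}$. By Lemmas \ref{collide} and \ref{local}, a task at a scale $k<k_I$ loses in expectation at most $\gamma n(\log k)^{O(1)}\le\sqrt\gamma\,n$ edges.

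By Lemmas \ref{collide} and \ref{global}, the same bound holds for the edges lost through unattached sources in the task $k_I\to k_*$. In that task $\phi$ is a uniform map into $\nu=(10+o(1))\sqrt n$ targets, and $\Gamma$ has maximum degree $d=o(\sqrt n)$. An edge is spoilt with probability at most $(1+2d)/\nu+2n/\nu^2\le1/40$. Changing $\phi(s)$ changes the number of distinct non-loop images by at most the degree of $s$. By the bounded differences inequality, this number is at least $0.9e(\Gamma)$ with probability $1-e^{-\Omega(n/d)}$, provided that $e(\Gamma)=\Omega(n)$.

Call the chain \emph{good} if, before its last task, $\Gamma$ still has at least $c_1n/2$ edges. By Markov's inequality, it is good with probability $1-O(k_i^{-\zeta/200})$. Since $k_0$ is large, all chains are good with probability at least $0.9$.

Let $S$ be the set of sources of the last task of a chain. A vertex of $S$ is an \emph{end} of a connector if one of the original sources of this connector leads to it by successive attachments. A connector has at most $k_i$ ends, and every edge of the final graph $\Gamma$ joins two ends of some connector.

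\medskip\noindent\emph{Joining all pairs.} Fix all the random sets, and the outcomes of all tasks except the last one of each chain. Assume that every chain is good. The maps $\phi:S\to Y$ of the last tasks are still independent and uniform, and both $|S|$ and $|Y|$ are $(10+o(1))\sqrt n$. Select $h=\sqrt{n/k_0^3}$ labels and call all their pairs \emph{open}. We process the chains in increasing order of their starting scales.

Suppose that the current chain starts at scale $k$, and that $u\le n/k^3$ pairs are open. In the graph of open pairs, at most $\sqrt u/2$ labels have degree above $4\sqrt u$, and they span at most $u/8$ pairs. Turn every other open pair into an arc whose head has degree at most $4\sqrt u$. If the images under $\phi$ of the ends of a connector span at least one arc, and all the arcs they span have the same tail, give the connector to this tail and \emph{close} these pairs.

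Fix an arc $(y,y')$. For an ordered edge $(s,s')$ of $\Gamma$, consider the event that $\phi^{-1}(y)=\{s\}$ and $\phi^{-1}(y')=\{s'\}$. These events are disjoint. There are at least $c_1n$ of them, and each has probability $(e^{-2}+o(1))/|Y|^2$. Condition on one, and take a connector having $s$ and $s'$ among its ends. Its other ends receive independent uniform labels outside $\{y,y'\}$. An arc with tail other than $y$ among these images either enters $y$, or joins $y'$ to a new label, or joins two new labels. So the probability that there is such an arc is at most
$$\frac{8k\sqrt u}{|Y|-2}+\frac{k^2u}{(|Y|-2)^2}\le\frac12 .$$
It follows that the expected number of open pairs after this chain is at most $(1-c_2)u$, where $c_2=c_2(\Delta)>0$.

Take $C=2/c_2$. Suppose that at most $n/k_i^3$ pairs are open before the chains starting at $k_i$, as is true for $i=0$. After these chains the expected number is at most $n/k_i^5$. So with probability at least $1-1/k_i$, at most $n/k_{i+1}^3$ pairs remain open. With probability at least $0.9$ this happens for every $i$ with $k_i\le n^{1/3}$, and then no pair is left open.

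\medskip\noindent\emph{The minor.} Call a label $y$ \emph{faulty} if, in the last task of some chain, its cluster contains a lost hub or misses a vertex of $\phi^{-1}(y)$. There are $O(\log n)$ chains. By Lemma \ref{global}, the first part of Lemma \ref{collide} and (\ref{lost}), the unconditional expected number of faulty labels is $o(\sqrt n)$. Hence there is an outcome in which all pairs are closed and at most $h/2$ labels are faulty.

For each selected label $y$ that is not faulty, take its clusters in the last tasks of all chains. Going backwards along each chain, add for every source already taken the cluster of which it is the target, whenever some source is attached to it. Let $B_y$ be the union of the corresponding connected sets of $G$ and the connectors given to $y$. The sets $B_y$ are disjoint and connected. The connector that closed an arc $(y,y')$ lies in $B_y$, and has a neighbor in $B_{y'}$ if $y'$ is not faulty. Thus $h(G)\ge h/2=\Omega(\sqrt n)$.
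\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $U$ be a minimal nonempty set with $|\partial U|<\kappa|U|^\alpha$. It exists because $\partial V(G)=\emptyset$, and $|U|>s$ by assumption. Take a nonempty $X\subset U$ with $x=|X|\le|U|/2$. The number of edges between $X$ and $U\setminus X$ is
$$\frac{|\partial X|+|\partial(U\setminus X)|-|\partial U|}2\ge\frac\kappa2\big(x^\alpha+(|U|-x)^\alpha-|U|^\alpha\big)\ge\frac\kappa2(2-2^\alpha)x^\alpha ,$$
by minimality and concavity. So Theorem \ref{t1} applies to $G[U]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The constant $\eta$ may be taken arbitrarily small. Let $k=n^{1/(D(1-3\eta))}$, so that $q=1$. Run a single task from $k$ to $k'=k^{1+2\eta}$, using Lemma \ref{global}. Lemma \ref{connectors}, with $b=k^\eta$, gives $\Theta(n/(kb))$ connectors on $S$. In each of them choose one source at random, independently of everything else, and join it to the other $b-1$. The resulting forest of stars has $\Theta(n/k)$ edges.

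Let $X,X'\subseteq S'$ be disjoint sets of size at least $|S'|/10$. The number of star edges that $\phi$ maps between them has mean $\Omega(n/k)$, and is a sum of independent terms bounded by $b$. So it is $\Omega(n/k)$ with probability $1-e^{-\Omega(n/(kb))}$. As $|S'|=o(n/(kb))$, this holds for all such $X,X'$ with probability $1-o(1)$. Since the centers are random, Lemmas \ref{collide} and \ref{global} show that only $O(\gamma n/k)=o(n/k)$ star edges have an unattached end, in expectation.

Give each connector with an attached center to the cluster of this center, and contract. With positive probability we get a graph $\Gamma$ on $S'$ in which every two disjoint sets of size at least $|S'|/10$ are joined by an edge. Apart from isolated vertices, $\Gamma$ is a minor of $G$.

Choose a maximal set $X\subseteq S'$ with $|X|\le0.6|S'|$ and $|N_\Gamma(X)|\le|X|/3$. At least $0.2|S'|$ vertices lie outside $X\cup N_\Gamma(X)$, so $|X|<|S'|/10$. By maximality, every set $X'$ of at most $|S'|/2$ vertices of $\Gamma-X$ has at least $|X'|/3$ external neighbors there. The result quoted from \cite{K} shows that $\Gamma-X$ contains as minors all graphs with at most $c|S'|/\log n$ vertices and edges, for some constant $c>0$. Finally, $|S'|=(1+o(1))n^{1-(1+2\eta)/(D(1-3\eta))}$, and this exponent tends to $1-1/D$ as $\eta\to0$.
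\end{proof}

\section{Concluding remarks}

Among power laws, $|\partial X|\ge\kappa|X|^{1/2}$ is now seen to be the exact threshold in graphs of bounded degree. At this exponent the graph may be planar, and at any larger one its complete minors have the largest possible order. It would be interesting to look inside this transition. Is there a constant $C=C(\Delta)$ such that $|\partial X|\ge C\sqrt{|X|}$, for all $X$ with $x_0\le|X|\le n/2$, forces $h(G)\ge c(\Delta,x_0)\sqrt n$? Our proof uses a polynomial margin twice, in (\ref{key}) and in Lemma \ref{local}, and does not answer this.

A second problem concerns unbounded degrees. If $|N(X)|\ge\kappa|X|^{1-1/D}$ whenever $|X|\le n/2$, the separator theorem gives $h(G)=\Omega(n^{1/2-1/D})$. The example of Section 4 has $h(G)=O(n^{(D-1)/(2D-1)})$. We do not know the correct exponent.

Finally, we do not know whether the factor $n^{-o(1)}$ in Theorem \ref{t3} can be removed.

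\end{document}
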